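\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\dist}{\operatorname{dist}}

\title{Rotations and flips between plane trees that differ in few edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two non-crossing spanning trees on $n$ points in convex position, each having $\delta\ge1$ edges that the other lacks. Bousquet, De Meyer, Pierron and Wesolek showed that $\frac73\delta$ rotations may be needed to transform one tree into the other, and stated an upper bound of about $2.95\,\delta$.

We prove that $(5\delta-1)/2$ rotations always suffice. This closes more than two thirds of the gap and is optimal for $\delta\le3$. Our rotations never move a common edge, and each of them sweeps an empty triangle.

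We also prove that a shortest sequence of unrestricted flips can be computed in time $2^{O(\delta)}n^{O(1)}$. Flip distance in convex position is therefore fixed-parameter tractable, although the Happy Edge Conjecture, the natural route to such a result, was recently disproved. The same tools show that the worst-case flip distance is a superadditive function of $\delta$.
\end{abstract}

\section{Introduction}

Throughout the paper, $C$ is a set of $n$ points in convex position. A \emph{tree} on $C$ is a spanning tree whose edges are pairwise non-crossing straight segments, and we identify it with its set of edges. A \emph{flip} replaces one edge of a tree by another so that the result is again a tree. It is a \emph{rotation} if the two edges have a common endpoint. The \emph{flip distance} $\dist(T,T')$ is the least number of flips that turn $T$ into $T'$. It is at least
\[
\delta(T,T')=|T\setminus T'|=|T'\setminus T|,
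\]
which we abbreviate to $\delta$ when the trees are clear.

\subsection{Flips and rotations between non-crossing spanning trees}

In terms of $n$, the classical bounds on the largest flip distance are the upper bound $2n-4$ of Avis and Fukuda~\cite{AF} and the lower bound $\lfloor\frac32n\rfloor-5$ of Hernando et al.~\cite{HHMMN}. After sublinear improvements of the upper bound~\cite{ABB,BGNP}, Bousquet, De Meyer, Pierron and Wesolek~\cite{BDPW} lowered its leading constant to about $1.95$. Bjerkevik et al.\ then obtained the upper bound $\frac53n-3$~\cite{BKUV} and the lower bound $(\frac{11}7-o(1))n$~\cite{BDKUV}. For rotations, Aichholzer, Dorfer and Vogtenhuber~\cite{ADV} proved an upper bound of $\frac74(n-1)$.

These bounds say little when the trees share most of their edges, and the results of~\cite{BDPW} are in fact stated in terms of $\delta$. For flips, that paper proves an upper bound $c\delta$ with $c\approx1.95$ and a lower bound $\frac53\delta$. For rotations, it proves a lower bound $\frac73\delta$ and observes that the argument for flips can be adapted to give an upper bound $(1+c)\delta\approx2.95\,\delta$. It asks whether the lower bounds are the truth.

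\begin{question}[\cite{BDPW}]\label{q:flip}
Do $\frac53\delta$ flips always suffice?
\end{question}

\begin{question}[\cite{BDPW}]\label{q:rot}
Do $\frac73\delta$ rotations always suffice?
\end{question}

We do not settle either question. We come within $\delta/6$ of a positive answer to the second one, and we show that the first one is equivalent to its asymptotic version.

\paragraph{Improved upper bound for rotations.}
A rotation that replaces $xy$ by $xz$ is an \emph{empty-triangle rotation} if no edge of the tree meets the interior of the triangle $xyz$ (see~\cite{NPTZ}). Our main result holds even for this more restrictive move.

\begin{theorem}\label{thm:rot}
Let $T,T'$ be two trees on a set of points in convex position, with $\delta=\delta(T,T')\ge1$. Then $T$ can be turned into $T'$ by at most $(5\delta-1)/2$ empty-triangle rotations, none of which removes an edge of $T\cap T'$. Such a sequence can be computed in polynomial time.
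\end{theorem}

For $\delta=1,2,3$, the theorem gives $2$, $4$ and $7$ rotations. This matches the lower bounds of~\cite{BDPW}, namely $2\delta$ for flips whose two edges do not cross and $\frac73\delta$ for rotations. The theorem also answers Question~\ref{q:rot} positively for $\delta=4$ and $\delta=6$.

As in~\cite{BDPW}, we cut along common chords and then move edges of both trees to the holes of the convex hull. Filling a hole in both trees costs at most three rotations, and sometimes only two. The new ingredient is the order in which holes are filled. Roughly speaking, a hole that costs three is surrounded by edges of only one of the two trees, and we call it red or blue accordingly. We prove that each step alters at most one red hole, and that an altered red hole costs only two. By always filling such a hole at once, we never pay a third rotation for a red hole. By symmetry, we may assume that at least half of the holes are red.

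\paragraph{Computing the flip distance.}
Our second result shows that $\delta$ also controls the difficulty of finding a shortest flip sequence, a problem that is NP-hard in convex position~\cite{BDKUV}.

\begin{theorem}\label{thm:fpt}
Given two trees $T,T'$ on $n$ points in convex position, a shortest flip sequence between them can be computed in time $2^{O(\delta)}n^{O(1)}$. In particular, the flip distance problem is fixed-parameter tractable with respect to the distance.
\end{theorem}

This would follow quickly from the Happy Edge Conjecture~\cite{ABB}, which asserts that some shortest sequence keeps all common edges. That conjecture is false, even in convex position~\cite{ADKRV}. We show instead that there are only $2^{O(\delta)}$ essentially different ways to choose the common chords along which to cut.

\paragraph{Gluing lower bounds.}
Let $D(\delta)$ be the largest flip distance between two trees in convex position that differ in $\delta$ edges, the number of points being arbitrary.

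\begin{theorem}\label{thm:glue}
For all $\delta_1,\delta_2\ge1$, we have $D(\delta_1+\delta_2)\ge D(\delta_1)+D(\delta_2)$. Consequently, $D(\delta)/\delta$ converges to its supremum.
\end{theorem}

So a single counterexample to Question~\ref{q:flip} would raise the asymptotic constant, and a bound of $\frac53\delta+o(\delta)$ would imply the exact one. The theorem also derives the lower bound $D(3k)\ge5k$ of~\cite{BDPW} directly from its base case $D(3)\ge5$, at the price of using more points.

\subsection{Related work}

\paragraph{Restricted flips.}
Nichols et al.~\cite{NPTZ} compare five moves on plane trees. From the most to the least permissive, these are flips, compatible flips (whose two edges do not cross), rotations, empty-triangle rotations and edge slides. For compatible flips in convex position, the worst-case distance is exactly $2\delta$~\cite{BDPW}. For unrestricted flips, \cite{BKUV} also gives a bound that depends on both $\delta$ and the number of common edges on the convex hull.

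\paragraph{Happy edges and parameterized algorithms.}
For triangulations of a convex polygon, common diagonals never need to be flipped~\cite{STT}, and this leads to a fixed-parameter algorithm~\cite{CSJ}. Aichholzer, Dorfer and Vogtenhuber~\cite{ADV} proved the corresponding property for compatible flips of trees in convex position and deduced a fixed-parameter algorithm for that model. This is the closest predecessor of Theorem~\ref{thm:fpt}. For unrestricted flips, the property holds for common edges of the convex hull~\cite{ABB} and fails for common chords~\cite{ADKRV}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the terminology. Theorem~\ref{thm:rot} is proved in Section~\ref{sec:upper}, and Theorems~\ref{thm:fpt} and~\ref{thm:glue} in Section~\ref{sec:flips}.

\section{Basic definitions and observations}\label{sec:prelim}

A \emph{border edge} is a segment between two points that are consecutive on the convex hull of $C$. Any other segment between points of $C$ is a \emph{chord}. An \emph{interval} is a set of consecutive points. A chord $uv$ has two \emph{sides}, namely the two intervals with extremities $u$ and $v$. If a tree $T$ contains a chord with sides $A$ and $B$, then the induced graphs $T[A]$ and $T[B]$ are trees on $A$ and $B$. Conversely, the union of a tree on $A$ and a tree on $B$ that both contain the chord is a tree on $C$.

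\begin{observation}\label{ob:two}
For every edge $e$ of a tree $T$ on at least three points, exactly two border edges of $C$ join the two components of $T-e$.
\end{observation}

\begin{proof}
If four points belonged alternately to the two components in the cyclic order, two vertex-disjoint paths of $T$ would cross. So the components are complementary intervals.
\end{proof}

\begin{observation}\label{ob:face}
Let $uv$ be a border edge that is not in the tree $T$, and let $P$ be the path from $u$ to $v$ in $T$. Then $P+uv$ bounds a convex polygon whose interior meets no edge of $T$. Moreover, if the first edge of $P$ is a border edge, then $u$ is a leaf of $T$.
\end{observation}

\begin{proof}
The cycle $P+uv$ is non-crossing and its vertices are in convex position, so it bounds a convex polygon $Q$. An edge of $T$ meeting the interior of $Q$ would either cross an edge of $P$, or join two vertices of $P$ and close a cycle. Both are impossible.

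If $P$ starts with a border edge, then $Q$ and the convex hull have the same angle at $u$. Any other edge of $T$ at $u$ would then meet the interior of $Q$.
\end{proof}

Let $(T,T')$ be a pair of trees on $C$. The edges of $T\cap T'$ are \emph{common}. A point is \emph{red} if it is an endpoint of an edge of $T\setminus T'$, and \emph{blue} if it is an endpoint of an edge of $T'\setminus T$. A point may have both colors or none. A \emph{hole} of the pair is a border edge that is not common. Unlike in~\cite{BDPW}, a hole may thus belong to one of the two trees. A \emph{common leaf} is a point that is a leaf of both trees, attached by the same border edge in both.

We write $\rho(T,T')$ for the least number of empty-triangle rotations that turn $T$ into $T'$ without removing a common edge. These moves are reversible, so $\rho$ is symmetric.

\begin{observation}\label{ob:split}
\leavevmode
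\begin{itemize}
\item[(i)] If a common chord has sides $A$ and $B$, then
\[
\rho(T,T')\le\rho(T[A],T'[A])+\rho(T[B],T'[B]),
\]
and $\delta(T,T')=\delta(T[A],T'[A])+\delta(T[B],T'[B])$.
\item[(ii)] If $v$ is a common leaf, then $\rho(T,T')\le\rho(T-v,T'-v)$ and $\delta(T,T')=\delta(T-v,T'-v)$.
\end{itemize}
\end{observation}

\begin{proof}
For (i), perform the two sequences one after the other. Both keep the chord, so all intermediate graphs are trees. For (ii), add the edge at $v$ to every tree of the sequence. In both cases, the additional edges avoid the interior of the convex hull of the subset on which we rotate, so the swept triangles remain empty.
\end{proof}

\section{Upper bound}\label{sec:upper}

In this section we prove Theorem~\ref{thm:rot}. We first describe the elementary step, which fills one hole in both trees. We then study its effect on the remaining holes, and finally choose the order of the steps.

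\subsection{Reduced pairs}

A pair of trees is \emph{reduced} if $\delta\ge1$ and it has neither a common chord nor a common leaf.

\begin{lemma}\label{lem:reduced}
A reduced pair has exactly $\delta+1$ holes, and every endpoint of a hole is red or blue.
\end{lemma}

\begin{proof}
There are $n$ border edges and $n-1-\delta$ common edges, all of which are border edges. This leaves $\delta+1$ holes.

If an endpoint $v$ of a hole has no color, then all its edges in both trees are common, so they are border edges. One of the two border edges at $v$ is a hole. Hence $v$ is a common leaf, a contradiction.
\end{proof}

Consider a pair with $\delta\ge1$ and no common chord. Suppose that it has a common leaf $v$, attached to $u$, and let $w$ be the other neighbor of $v$ on the convex hull. We have $n\ge4$, since otherwise the two trees would be equal. So $uw$ is a chord, and it is not common. Deleting $v$ therefore replaces the hole $vw$ by the hole $uw$, and we regard these as the same hole. The other holes and the colors of the remaining points are unchanged, and no common chord appears.

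To \emph{trim} a pair is to repeat this deletion until the pair is reduced. Only uncolored points are deleted, which gives the following.

\begin{observation}\label{ob:trim}
A red endpoint of a hole is still a red endpoint of that hole after trimming.
\end{observation}

\subsection{Filling a hole}

\begin{lemma}\label{lem:fill}
Let $(T,T')$ be a reduced pair and let $h$ be a hole. There is an edge $e\in T\setminus T'$ such that $T-e+h$ is a tree, and this tree can be reached from $T$, without removing a common edge, using
\begin{itemize}
\item[(i)] no rotation if $h\in T$;
\item[(ii)] at most one empty-triangle rotation if $h$ has a red endpoint;
\item[(iii)] at most two empty-triangle rotations in every case.
\end{itemize}
\end{lemma}

\begin{proof}
If $h\in T$, take $e=h$. Otherwise write $h=uv$, where $u$ is red if $h$ has a red endpoint. Let $P$ be the path from $u$ to $v$ in $T$, and let $Q$ be the polygon bounded by $P+uv$.

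The path $P$ contains an edge that is not common. Indeed, otherwise it would consist of border edges different from $uv$. It would then visit all the points, and we would have $T=T'$. Let $e=xy$ be the first edge of $P$ that is not common, with $x$ before $y$.

Suppose that $u$ is red. If the first edge of $P$ were common, it would be a border edge, and by Observation~\ref{ob:face} it would be the only edge of $T$ at $u$. This is impossible for a red point, so $x=u$.

Now replace $xy$ by $uy$, unless $x=u$. Then replace $uy$ by $uv$, unless $y=v$. Both new edges join the two components of $T-e$. Each of them is a side or a diagonal of $Q$, so it crosses no edge of $T$. The swept triangles lie in $Q$, so they are empty. This takes at most two rotations, and at most one when $u$ is red.
\end{proof}

To \emph{fill} a hole $h$ of a reduced pair, we apply Lemma~\ref{lem:fill} to $T$ and, with the colors exchanged, to $T'$. The common edges of the two resulting trees are $h$ and the former common edges. So $\delta$ decreases by exactly one, there is still no common chord, and the other holes remain holes. If the two trees are still different, we then trim the pair.

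Let $(T_1,T_1')$ be the outcome, and call the total number of rotations used the \emph{cost} of the step. Reversing the rotations applied to $T'$ and using Observation~\ref{ob:split}(ii), we get
\begin{equation}\label{eq:step}
\rho(T,T')\le\text{cost}+\rho(T_1,T_1').
\end{equation}

A hole is \emph{cheap} if it belongs to $T$ or to $T'$, or if one of its endpoints is red and the other one is blue.

\begin{lemma}\label{lem:cost}
In a reduced pair, filling a hole costs at most $3$, and filling a cheap hole costs at most $2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduced}, the hole has a colored endpoint. So one of the trees needs at most one rotation, and the other needs at most two. A hole that belongs to one of the trees costs at most $0+2$. A hole with a red endpoint and a blue endpoint costs at most $1+1$.
\end{proof}

\subsection{Red holes}

A hole is \emph{red} if both its endpoints are red and it is not an edge of $T$. It is \emph{blue} if both its endpoints are blue and it is not an edge of $T'$.

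\begin{observation}\label{ob:types}
In a reduced pair, a hole with a red endpoint is red or cheap, and a hole with a blue endpoint is blue or cheap.
\end{observation}

\begin{proof}
Let one endpoint be red. The other one has a color by Lemma~\ref{lem:reduced}. If it is blue, the hole is cheap. If it is red, then the hole is red unless it belongs to $T$, in which case it is cheap. The second statement is symmetric.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $(T,T')$ be a reduced pair with $\delta\ge2$, and let $(T_1,T_1')$ be obtained by filling a hole $h$. Among the red holes of $(T,T')$ other than $h$, at most one is not red in $(T_1,T_1')$. If there is one, it is cheap in $(T_1,T_1')$.
\end{lemma}

\begin{proof}
Let $e$ be the edge of $T$ given by Lemma~\ref{lem:fill}, so that
\[
T_1\setminus T_1'=(T\setminus T')-e .
\]
Let $g\ne h$ be a red hole of $(T,T')$ that is not red in $(T_1,T_1')$.

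Suppose that both endpoints of $g$ were still red after the rotations. Then trimming would not change $g$. Since $g\notin T$ and $g\neq h$, we would have $g\notin T_1$, and $g$ would still be red. So some endpoint $u$ of $g$ stops being red. This means that $e$ is the only edge of $T\setminus T'$ at $u$.

Write $g=uv$ and consider the path from $u$ to $v$ in $T$. Since $u$ is red in $(T,T')$, Observation~\ref{ob:face} shows, as in the proof of Lemma~\ref{lem:fill}, that the first edge of this path is not common. So this edge is $e$, and $g$ joins the two components of $T-e$. The hole $h$ joins them too, because $T-e+h$ is a tree. By Observation~\ref{ob:two}, only one border edge other than $h$ has this property. Hence $g$ is unique.

It remains to see that $g$ becomes cheap. The edge $e$ has $u$ as an endpoint, and $e\neq uv$ because $g\notin T$. So $v$ is not an endpoint of $e$, and $v$ stays red. By Observation~\ref{ob:trim}, the hole $g$ has a red endpoint in $(T_1,T_1')$. As it is not red, it is cheap by Observation~\ref{ob:types}.
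\end{proof}

Our strategy only fills holes that are not red, so we need one to be available.

\begin{lemma}\label{lem:exists}
Every reduced pair has a hole that is not red.
\end{lemma}

\begin{proof}
If some edge of $T\setminus T'$ is a border edge, it is such a hole. Otherwise, choose a side $A$ of an edge $e\in T\setminus T'$ with as few points as possible.

Every edge of $T$ at a point of $A$ other than the endpoints of $e$ has both its ends in $A$. By the choice of $A$, all these edges are common. So the endpoints of $e$ are the only red points of $A$. The border edges along $A$ cannot all be common, since they would form a cycle with $e$. One of them is therefore a hole. It is different from $e$, so one of its endpoints is not red.
\end{proof}

\subsection{Bounding the number of rotations}

For a reduced pair, let $k(T,T')$ be the number of holes that are not red. We define the potential
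\[
\Phi(T,T')=
\begin{cases}
k(T,T')-1&\text{if some hole is cheap and not red,}\\
k(T,T')&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:potential}
Every reduced pair satisfies $\rho(T,T')\le2\delta+\Phi(T,T')-1$.
\end{lemma}

\begin{proof}
We use induction on $\delta$, and write $k=k(T,T')$ and $\Phi=\Phi(T,T')$.

Let $\delta=1$. The only red points are the endpoints of the unique edge of $T\setminus T'$. A hole with two red endpoints is thus an edge of $T$, so no hole is red. Similarly, no hole is blue. By Lemma~\ref{lem:reduced} and Observation~\ref{ob:types}, there are two holes and both are cheap. Hence $\Phi=1$, and filling either hole gives $\rho(T,T')\le2$.

Let $\delta\ge2$. Using Lemma~\ref{lem:exists}, choose a hole $h$ that is not red, and choose it cheap if possible. Let $(T_1,T_1')$ be obtained by filling $h$. We claim that
\[
\Phi(T_1,T_1')\le k-1 .
\]
If all the red holes stay red, then at most $k-1$ holes of the new pair are not red, and the claim holds. Otherwise, by Lemma~\ref{lem:key}, at most $k$ holes of the new pair are not red and one of them is cheap. The claim holds again.

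By induction, $\rho(T_1,T_1')\le2(\delta-1)+k-2$. We now apply~\eqref{eq:step} and Lemma~\ref{lem:cost}.
\begin{itemize}
\item If $h$ is cheap, then $\Phi=k-1$ and $\rho(T,T')\le2+2(\delta-1)+k-2=2\delta+\Phi-1$.
\item If $h$ is not cheap, then $\Phi=k$ and $\rho(T,T')\le3+2(\delta-1)+k-2=2\delta+\Phi-1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rot}]
Suppose that some pair has $\delta\ge1$ and $\rho(T,T')>(5\delta-1)/2$. Choose one that minimizes $n+\delta$.

This pair has no common chord. Indeed, by minimality, each side of such a chord would need at most $(5\delta'-1)/2$ rotations if the trees differ there in $\delta'\ge1$ edges, and none if they agree there. Observation~\ref{ob:split}(i) would then give $\rho(T,T')\le(5\delta-1)/2$. By Observation~\ref{ob:split}(ii), there is no common leaf either. So the pair is reduced.

Next, no hole is cheap. Otherwise, filling it would give $\rho(T,T')\le2$ if $\delta=1$, and
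\[
\rho(T,T')\le2+\frac{5(\delta-1)-1}{2}<\frac{5\delta-1}{2}
\]
if $\delta\ge2$.

By Lemma~\ref{lem:reduced} and Observation~\ref{ob:types}, each of the $\delta+1$ holes is therefore red or blue. Exchanging $T$ and $T'$ if necessary, we may assume that at least half of them are red. Then $\Phi(T,T')\le(\delta+1)/2$, and Lemma~\ref{lem:potential} yields
\[
\rho(T,T')\le2\delta+\frac{\delta+1}{2}-1=\frac{5\delta-1}{2},
\]
a contradiction.

The argument is constructive. We cut along the common chords and treat each part separately. We trim it and fill cheap holes as long as there are any. We then select the majority color and follow the rule in the proof of Lemma~\ref{lem:potential}. This takes polynomial time.
\end{proof}

\section{Shortest flip sequences}\label{sec:flips}

We now turn to unrestricted flips. We use the known bound $\dist(T,T')\le2\delta$~\cite{ABB,BDPW}. It also follows from Section~\ref{sec:upper}, since the tree $T-e+h$ of Lemma~\ref{lem:fill} is at most one flip away from $T$. A flip sequence must add the $\delta$ edges of $T'\setminus T$, and it must add back every common edge that it removes. This gives the following.

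\begin{observation}\label{ob:few}
A shortest flip sequence removes at most $\delta$ common edges.
\end{observation}

\subsection{Simplifying a pair of trees}

The following lemma allows intermediate graphs to contain cycles.

\begin{lemma}\label{lem:lazy}
Let $G_0,\dots,G_\ell$ be connected non-crossing graphs on $C$ such that $G_0$ and $G_\ell$ are trees and $|G_{i-1}\setminus G_i|\le1$ for every $i$. Then there is a flip sequence of length at most $\ell$ from $G_0$ to $G_\ell$ that keeps every edge of $\bigcap_iG_i$.
\end{lemma}

\begin{proof}
We build trees $S_i\subseteq G_i$, starting with $S_0=G_0$. If $S_{i-1}\subseteq G_i$, let $S_i=S_{i-1}$. Otherwise exactly one edge $e$ of $S_{i-1}$ is missing from $G_i$. Since $G_i$ is connected, one of its edges $f$ joins the two components of $S_{i-1}-e$, and we let $S_i=S_{i-1}-e+f$. This graph is contained in $G_i$, so it is non-crossing.

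An edge that lies in every $G_i$ is never removed. Finally, $S_\ell=G_\ell$ because $G_\ell$ is a tree.
\end{proof}

A \emph{projection} onto $B\subseteq C$ is a map $\pi\colon C\to B$ that fixes every point of $B$ and such that the preimage of each point is an interval. For a graph $G$ on $C$, the graph $\pi(G)$ consists of the edges $\pi(x)\pi(y)$ with $xy\in G$ and $\pi(x)\ne\pi(y)$. The first part of the next corollary is due to Aichholzer et al.~\cite{ABB}.

\begin{corollary}\label{cor:lazy}
\leavevmode
\begin{itemize}
\item[(i)] Some shortest flip sequence from $T$ to $T'$ keeps all the common border edges.
\item[(ii)] If $\pi$ is a projection such that $\pi(T)$ and $\pi(T')$ are trees, then $\dist(\pi(T),\pi(T'))\le\dist(T,T')$.
\end{itemize}
\end{corollary}

\begin{proof}
Take a shortest flip sequence. For (i), add the common border edges to each of its trees and apply Lemma~\ref{lem:lazy}.

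For (ii), apply $\pi$ to each of its trees. The images are connected, and each step loses at most one edge. If two edges of an image crossed, their four endpoints would have preimages that alternate in the cyclic order, so the original edges would cross. Hence Lemma~\ref{lem:lazy} applies.
\end{proof}

Fix a pair $(T,T')$. Whenever both trees induce trees on a set $X\subseteq C$, we write $d(X)=\dist(T[X],T'[X])$.

\begin{lemma}\label{lem:cut}
Let $uv$ be a common chord with sides $A$ and $B$.
\begin{itemize}
\item[(i)] We have $d(C)\le d(A)+d(B)$.
\item[(ii)] A flip sequence that keeps $uv$ splits into a flip sequence on $A$ and a flip sequence on $B$, whose lengths add up to its own.
\item[(iii)] If $T[A]=T'[A]$, then $d(C)=d(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
The edge $uv$ is a common border edge on both $A$ and $B$. By Corollary~\ref{cor:lazy}(i), each side has a shortest sequence that keeps it. Concatenating these sequences gives (i).

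A tree containing $uv$ has exactly $|A|-1$ edges in $A$ and $|B|-1$ edges in $B$. So a flip that keeps $uv$ removes and adds an edge in the same side, which gives (ii).

For (iii), let $\pi$ send $A\setminus\{v\}$ to $u$ and fix $B$. This is a projection with $\pi(T)=T[B]$ and $\pi(T')=T'[B]$. So $d(B)\le d(C)$, and the reverse inequality follows from (i).
\end{proof}

A point is \emph{idle} if all its edges in $T$ and $T'$ are common border edges. To \emph{contract} an idle point is to project it onto one of its neighbors in the trees.

\begin{lemma}\label{lem:idle}
If $\delta\ge1$, contracting an idle point preserves $\delta$ and the flip distance, and creates no common chord.
\end{lemma}

\begin{proof}
Let $v$ be idle, and let $u$ and $w$ be its neighbors on the convex hull. If $v$ is a leaf, the contraction deletes it. Otherwise it replaces the common path $uvw$ by the common border edge $uw$. In both cases we get two trees, $\delta$ is unchanged and no common chord appears. By Corollary~\ref{cor:lazy}(ii), the distance does not increase.

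Conversely, take a shortest sequence for the contracted pair that keeps the common border edges. In each of its trees, attach the leaf $v$ in the first case, and replace $uw$ by the path $uvw$ in the second. This gives a flip sequence of the same length from $T$ to $T'$.
\end{proof}

\begin{corollary}\label{cor:brute}
If a pair has $q$ common chords, a shortest flip sequence can be computed in time $2^{O(\delta+q)}n^{O(1)}$.
\end{corollary}

\begin{proof}
We may assume $\delta\ge1$. Contract idle points as long as possible. Every remaining point is red, blue or an endpoint of a common chord, so $m\le4\delta+2q$ points remain. There are $\frac1{2m-1}\binom{3m-3}{m-1}\le8^m$ trees on $m$ points in convex position~\cite{Noy}. A breadth-first search among them finds a shortest sequence, which we lift as in Lemma~\ref{lem:idle}.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
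Assume that $\delta\ge1$. The common chords cut the convex hull into convex polygons, which we call \emph{cells}. Let $\mathcal D$ be the dual tree: its nodes are the cells, and its edges correspond to the common chords. For a subtree $\mathcal P$ of $\mathcal D$, both $T$ and $T'$ induce trees on the set of vertices of the cells of $\mathcal P$. We write $d(\mathcal P)$ for the flip distance between these two trees.

A cell is \emph{active} if $T$ and $T'$ differ on it. Each active cell contains an edge of $T\setminus T'$, and such an edge lies in only one cell. So at most $\delta$ cells are active. By Lemma~\ref{lem:cut}(iii), deleting an inactive leaf of $\mathcal D$ does not change the distance. We may thus assume that all leaves of $\mathcal D$ are active.

Mark the nodes of $\mathcal D$ that are active or have degree at least $3$. There are fewer than $2\delta$ of them. A \emph{corridor} is a path of $\mathcal D$ between two marked nodes with no marked inner node. The corridors partition the edges of $\mathcal D$, and there are fewer than $2\delta$ corridors.

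Given a set $X$ of corridors, delete from $\mathcal D$ the edges and the inner nodes of the corridors of $X$. We call the remaining components the \emph{pieces} of $X$, and set
\[
\operatorname{val}(X)=\sum_{\mathcal P\text{ a piece of }X}d(\mathcal P).
\]
The deleted cells are inactive, so repeated use of Lemma~\ref{lem:cut}(i) gives $\dist(T,T')\le\operatorname{val}(X)$. Call $X$ \emph{admissible} if the corridors outside $X$ contain at most $\delta$ chords in total. We claim that
\begin{equation}\label{eq:min}
\dist(T,T')=\min\{\operatorname{val}(X): X\text{ is admissible}\}.
\end{equation}

To prove it, fix a shortest flip sequence $\sigma$. Let $X$ be the set of corridors containing a chord that $\sigma$ never removes. All the chords of the other corridors are removed at some point, so $X$ is admissible by Observation~\ref{ob:few}.

In each corridor of $X$, cut $\mathcal D$ at one chord kept by $\sigma$. By Lemma~\ref{lem:cut}(ii), the length of $\sigma$ is at least the sum of $d(\mathcal Q)$ over the resulting subtrees $\mathcal Q$. Each $\mathcal Q$ consists of one piece $\mathcal P$ of $X$, possibly with pendant paths of inactive cells. Lemma~\ref{lem:cut}(iii) gives $d(\mathcal Q)=d(\mathcal P)$. So the length of $\sigma$ is at least $\operatorname{val}(X)$, which proves~\eqref{eq:min}.

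There are at most $4^\delta$ sets $X$. When $X$ is admissible, each of its pieces has at most $\delta$ common chords, since the chords along which we cut have become border edges. By Corollary~\ref{cor:brute}, we can compute $\operatorname{val}(X)$ in time $2^{O(\delta)}n^{O(1)}$. For a minimizing $X$, we use Lemma~\ref{lem:lazy} to make the sequences of the pieces keep their common border edges, and we concatenate them. The result is a shortest flip sequence.

The last statement of the theorem follows from $\delta\le\dist(T,T')$.
\end{proof}

\subsection{Gluing two pairs}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
For $i=1,2$, take a pair of trees on a set $C_i$ that differ in $\delta_i$ edges and have flip distance $D(\delta_i)$. By Lemma~\ref{lem:idle}, adding a common leaf changes neither quantity. So we may assume that each pair has a common border edge.

Let $m=\delta_1+\delta_2$. Call the common border edge $uz_0$ in the first pair and $uz_m$ in the second, and identify the two points named $u$. Place the points in convex position in the following cyclic order:
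\begin{itemize}
\item the points of $C_1$, from $u$ to $z_0$;
\item new points $z_1,\dots,z_{m-1}$;
\item the points of $C_2$, from $z_m$ back to $u$.
\end{itemize}
Let $T$ be the union of the two initial trees and of the edges $uz_1,\dots,uz_{m-1}$. Define $T'$ in the same way from the two final trees. These are trees, and $\delta(T,T')=m$.

The $m+1$ edges $uz_0,\dots,uz_m$ are common chords. By Observation~\ref{ob:few}, a shortest flip sequence keeps one of them. Let $A\supseteq C_1$ and $B\supseteq C_2$ be its sides. By Lemma~\ref{lem:cut}(ii) and (iii),
\[
\dist(T,T')\ge d(A)+d(B)=d(C_1)+d(C_2)=D(\delta_1)+D(\delta_2).
\]
This proves superadditivity. Since $D(\delta)\le2\delta$, Fekete's lemma shows that $D(\delta)/\delta$ converges to its supremum.
\end{proof}

\end{document}
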